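# On the Optimal Error Exponents of ARQ Channels with Deadlines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study arbitrary ARQ codes with at most $L$ rounds over a discrete memoryless channel of capacity $C$. If all transition probabilities are positive and $L\ge2$, the optimal error exponent is $C-R+\Theta((C-R)^2)$ as $R\to C$. This follows from a non-asymptotic converse, which also determines the largest message size of stop-feedback codes at a fixed error probability to within $O(1)$ nats. For very noisy channels we find the optimal exponent at every rate and deadline. Forney's exponent is nevertheless not optimal in general: a two-level code beats it on a symmetric quaternary channel. A limiting case of this example disproves a conjecture of Csiszár and Narayan.

## 1 Introduction

With full output feedback, the best error exponent is Burnashev's $C_1(1-R/C)$, where $C_1>C$ is the largest divergence between two rows of the channel [1]. It survives a sufficiently long deadline [2]. With ACK/NACK feedback alone, Forney [3] achieved a smaller exponent $E_F(R)$, which Telatar and Gallager [4] refined using constant composition codes. Gopala, Nam and El Gamal [5] showed that incremental redundancy achieves $\min\{E_F(R),LE_r(R/L)\}$ within $L$ rounds.

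Much less is known about whether these exponents can be beaten. Viterbi [6] gave matching bounds for orthogonal signals, and extended them to very noisy channels under a hypothesis on the optimal signal set. The exact result of [7] concerns random codes. For arbitrary codes, the general converses known to us are essentially those for full feedback, and [8] lists the converse for erasure decoding as open. The same gap appears at a fixed error probability. There the coefficient of the logarithmic term is known only to lie between $-1$ [9] and $-C/C_1$, and Yavas [10] poses its determination as an open problem.

We close both gaps near capacity, for a class of channels that includes all channels with positive entries. The bound of [5] is optimal up to a term of order $(C-R)^2$ for every $L\geq2$, and the coefficient of the logarithm is $-1$. A second converse holds at all rates and is tight for very noisy channels. We then ask whether $E_F$ is exactly optimal, at least for symmetric channels at high rates, and show that it is not. The exact exponent of the binary symmetric channel (BSC) remains open.

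Our converses sample a competing message from the posterior of a noisier channel. Test channels are classical in sphere packing. Posterior sampling is used for minimum distance bounds in [11], and coupled auxiliary outputs for mismatched decoding in [12]. Our code construction borrows superposition coding from the mismatched decoding literature [13, 14].

Section 2 gives the model and the known bounds. Section 3 proves the converses, and Section 4 the new achievable exponent. Section 5 treats three examples, and Section 6 concludes.

## 2 The ARQ Channel

The channel $W(y|x)$ has finite alphabets and capacity $C>0$, and every output is reachable. Logarithms are natural, $h$ is the binary entropy, and $0^s=0$.

A code assigns an infinite input sequence $x_m$ to each of $M$ messages. The message $J$ is uniform. The receiver chooses a stopping time $\tau$ and a decision $\hat J$, and the two terminals may share randomness. We write $\bar\tau=\mathbb E\tau<\infty$ and $P_e=\Pr(\hat J\ne J)$. The code has deadline $L$ if $\tau\in\{N,2N,\dots,LN\}$ for some $N$. For $L=\infty$ any stopping time is allowed, which gives the stop-feedback codes of [9].

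**Definition 1.** $E^*(R,L)$ is the supremum of $\limsup(-\ln P_e)/\bar\tau$ over sequences of codes with deadline $L$, $\bar\tau\to\infty$ and $\liminf(\ln M)/\bar\tau\ge R$.

For $(X,Y)\sim P\times W$, let
$$I_s(P)=\mathbb E\ln\frac{W(Y|X)^s}{\sum_xP(x)W(Y|x)^s},\qquad E_F(R,P)=\sup_{0<s\le1}\frac{I_s(P)-R}{s},$$
and $E_F(R)=\sup_PE_F(R,P)$. This agrees with the form used in [5], since the function $E_o(s\rho,\rho,P)/\rho$ there is at most $I_s(P)$ by Jensen's inequality and tends to it as $\rho\to0$. Let $E_0(\rho,P)$ be Gallager's function and $E_r(R,P)$ the random coding exponent [15]. For a fixed input distribution, Theorem 3 of [5] reads
$$E^*(R,L)\ge\min\{E_F(R,P),\,LE_r(R/L,P)\}.\tag{1}$$

The refinement of [4] can be written as
$$E_{TG}(R)=\sup_P\min_\mu\sum_{x,y}\big(P(x)W(y|x)-\mu(x,y)\big)\ln W(y|x),$$
where $\mu\ll P\times W$ has the same marginals as $P\times W$ and mutual information $I(\mu)\le R$. Since $I(\mu)$ is at least $I_s(P)$ minus $s$ times this sum, $E_F\le E_{TG}$.

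A code with deadline $L$ is also a block code of length at most $L\bar\tau$. Hence, if $E_B$ is the reliability function without feedback,
$$E^*(R,L)\le\min\{E^*(R,\infty),\,LE_B(R/L)\}.\tag{2}$$
The next section bounds the first term.

## 3 Upper Bounds for Arbitrary Codes

### 3.1 Sampling a Competitor

Fix a codebook. Let $X=x_J$, and let $Y$ be the channel output, continued beyond $\tau$. The log-odds of the true message after $n$ symbols are
$$\ell_n=\ln\frac{W^n(Y^n|x_J)}{\sum_{m\ne J}W^n(Y^n|x_m)}.$$

Generate $Z$ letter by letter from a kernel $K(z|x,y)$ with a finite output alphabet. Then $Z$ is the output of the channel $V(z|x)=\sum_yW(y|x)K(z|x,y)$. Draw $J'=J'_n$ from the posterior of $J$ given $Z^n$, using fresh randomness, and put $X'=x_{J'}$. Thus $(J',Z^n)$ has the same law as $(J,Z^n)$.

Let $P_Z$ be the law of $Z$, and let $Q$ be a positive distribution on its alphabet. For $\lambda\in\{0,1\}$ define
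$$F_n=\frac{P_Z(Z^n)}{Q^n(Z^n)},\qquad G(x,y,x')=\sum_zK(z|x,y)\frac{V(z|x')}{Q(z)},$$
$$\psi_\lambda(x,y,x')=\ln\frac{W(y|x)}{W(y|x')}+\lambda\ln G(x,y,x').$$
The process $1/F_n$ is a nonnegative supermartingale starting at 1, so
$$\Pr(\inf_nF_n\le e^{-a})\le e^{-a}.\tag{3}$$

**Lemma 2.** *For $\lambda\in\{0,1\}$,*
$$e^{-\ell_n}\ge\mathbb E\Big[1\{J'\ne J\}\,(MF_n)^\lambda\,e^{-\sum_{i\le n}\psi_\lambda(X_i,Y_i,X'_i)}\,\Big|\,J,Y\Big].$$

*Proof:* Split the expectation according to the value $m\neq J$ of $J'$. For $\lambda=0$, use $\Pr(J'=m|J,Y)\le1$. For $\lambda=1$, Bayes' rule gives $MF_n\Pr(J'=m|Z^n)=V^n(Z^n|x_m)/Q^n(Z^n)$. Therefore
$$\mathbb E[MF_n1\{J'=m\}|J,Y]=\prod_{i\le n}G(X_i,Y_i,x_{m,i}).$$
In both cases the term indexed by $m$ is at most $W^n(Y^n|x_m)/W^n(Y^n|x_J)$. □

### 3.2 Rates Near Capacity

Call two outputs equivalent if they can be reached from the same set of inputs. Let $\bar C$ be the capacity after equivalent outputs are merged, as in [16]. We assume $\bar C<C$.

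This holds for every positive channel, since then $\bar C=0$. Some hypothesis is needed, because the erasure channel has $E^*(R,\infty)=\infty$ below capacity. For binary inputs, $\bar C$ equals the zero-undetected-error capacity [16, Sec. II], so only channels with an infinite exponent are excluded.

**Theorem 3.** *If $\bar C<C$, there is a constant $\kappa=\kappa(W)$ such that every code with $M\ge3$ and $P_e\le\epsilon$, where $0<\epsilon<1$, satisfies*
$$C\bar\tau\ge(1-\epsilon)(\ln M+A)-\kappa\Big(1+\frac{A^2}{\ln M}\Big),\qquad A=\max\Big\{\ln\ln M,\ \ln\frac1\epsilon\Big\}.$$

The scale $A$ is the analogue of the one found for full feedback in [10], where it carries the factor $C/C_1$.

*Proof:* Write $k=\ln M$. All implied constants depend only on $W$. For large $\kappa$ the right side is negative unless $k$ is large and $A/k$ is small, so we assume both.

Let $Q$ be the capacity-achieving output distribution. It is positive, and $d(x)=D(W(\cdot|x)\|Q)\le C$ for all $x$. Put
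$$\imath_n=\sum_{i\le n}\ln\frac{W(Y_i|X_i)}{Q(Y_i)},\qquad S_n=\imath_n+\sum_{i\le n}\big(C-d(X_i)\big)\ge\imath_n.$$
Given the codeword, the increments of $S_n$ are independent with mean $C$. Let the constant $b\ge C$ bound all their possible absolute values, and set $n_0=k/(2b)$ and $n_1=\lceil4k/C\rceil$.

We first construct a variable $\Phi\ge0$ with $\mathbb E\Phi=O(1+A^2/k)$, and an event $\mathcal B$ of probability $O(1/k)$, such that outside $\mathcal B$
$$S_n\ge nC/2\quad\text{and}\quad S_n\ge k+\min\{A,\ell_n\}-\Phi\qquad\text{for all }n>n_0.\tag{4}$$
The estimates are uniform in the codebook, so we may fix the shared randomness until Step 4.

*Step 1: the kernel.* Let $K_0$ redraw an output from $Q$ conditioned on its equivalence class. The channel $\bar W=WK_0$ has capacity $\bar C$ and the same support as $W$. Take
$$K=(1-t)\,\mathrm{Id}+tK_0,\qquad t=c_0A/k\le1/2,$$
where the constant $c_0$ is chosen in Step 3. Then $V=(1-t)W+t\bar W$.

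The kernel $K$ is reversible with respect to $Q$, and $K_0^2=K_0$. Hence
$$G(x,y,x')=\frac{(WK^2)(y|x')}{Q(y)}=\frac{W(y|x')}{Q(y)}\big(1+t'g(x',y)\big),$$
where $t'=2t-t^2$ and $g=\bar W/W-1$ on the support of $W$. The pair $(X'_i,Y_i)$ lies in this support, because $V(Z_i|X'_i)>0$ and $Y_i$ is equivalent to $Z_i$. Lemma 2 with $\lambda=1$ now gives
$$e^{\imath_n-k-\ell_n}\ge\mathbb E\big[1\{J'\ne J\}\,e^{-(\Xi_n-\ln F_n)}\,\big|\,J,Y\big],\qquad\Xi_n=t'\sum_{i\le n}g(X'_i,Y_i).\tag{5}$$

*Step 2: the exponent in (5) is small.* Since $\sum_zW(z|x)g(x,z)=0$, we have $\mathbb E[g(X_i,Z_i)|X_i]=O(t)$. By Doob's $L^2$ inequality,
$$\Gamma=\max_{0\le n\le n_1}\sum_{i\le n}g(X_i,Z_i)\quad\text{satisfies}\quad\|\Gamma\|_2=O(tk+\sqrt k).$$
As $J'$ is a posterior sample, for $n\le n_1$,
$$\mathbb E\Big[\Big(\sum_{i\le n}g(X'_i,Z_i)\Big)^+\,\Big|\,J,Y,Z\Big]\le\mathbb E[\Gamma|Z^n].$$
Replacing $Z_i$ by $Y_i$ changes a term only if $Y_i\ne Z_i$. Thus $\mathbb E[(\Xi_n-\ln F_n)^+|J,Y,Z]\le\Phi_0$ for all $n\le n_1$, where
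$$\Phi_0=\sup_{n\ge0}(-\ln F_n)+t'\max_{n\le n_1}\mathbb E[\Gamma|Z^n]+2t'\|g\|_\infty\,\#\{i\le n_1:Y_i\ne Z_i\}.$$
By (3) and a second use of Doob's inequality,
$$\mathbb E\Phi_0\le1+O(t^2k+t\sqrt k)=O(1+A^2/k).$$
Put $\Phi=4\,\mathbb E[\Phi_0|J,Y]+\ln2$. By Markov's inequality, for each $n\le n_1$,
$$\Pr(\Xi_n-\ln F_n>\Phi-\ln2\mid J,Y)\le1/4.\tag{6}$$

*Step 3: the sample differs from $J$.* Let $\bar Q$ be the capacity-achieving output distribution of $\bar W$, and put
$$Q_t=(1-t)Q+t\bar Q,\qquad\jmath_n=\sum_{i\le n}\ln\frac{V(Z_i|X_i)}{Q_t(Z_i)}.$$
Given $J$, the increments of $\jmath_n-S_n$ are independent and bounded. By convexity of divergence their means are at most $-t(C-\bar C)$. Their variances are $O(t)$, since an increment equals $d(X_i)-C+O(t)$ when $Z_i=Y_i$, and $\Pr(Z_i\neq Y_i|J)\le t$. Bernstein's inequality gives
$$\Pr\big(\jmath_n-S_n>-nt(C-\bar C)/2\big)\le e^{-\Omega(nt)}.$$
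For $n>n_0$ we have $nt\ge c_0A/(2b)$. We can therefore choose $c_0$ so that $\Pr(\jmath_n>S_n-5A)\le e^{-2A}$ for all such $n$.

By (3) applied to $Q_t$, we have $P_Z(Z^n)\ge e^{-2A}Q_t^n(Z^n)$ except with probability $e^{-2A}$. Outside these two exceptional events, $S_n\le k+A$ implies that the posterior probability of $J$ given $Z^n$ is at most $e^{\jmath_n-k+2A}\le e^{-2A}$. Consequently
$$\Pr(S_n\le k+A,\ J'_n=J)\le3e^{-2A}\le3/k^2.$$

Let $\mathcal B$ be the union of the following events:

- $S_n\le k+A$ and $\Pr(J'_n=J|J,Y)>1/4$ for some $n\in(n_0,n_1]$;
- $S_n<nC/2$ for some $n>n_0$.

Markov's and Hoeffding's inequalities give $\Pr(\mathcal B)=O(1/k)$.

Outside $\mathcal B$, the second claim of (4) is trivial when $S_n\ge k+A$, which includes all $n>n_1$. Otherwise (5) and (6) give $e^{\imath_n-k-\ell_n}\ge e^{-\Phi}$. This proves (4).

*Step 4: stopping.* Let
$$\mathcal C=\{\hat J=J,\ \tau>n_0\},\qquad\mathcal E=\{\hat J\ne J,\ \tau>n_0\},\qquad p_0=\Pr(\mathcal E)\le\epsilon.$$
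Since $W\le e^bQ$ and the decision regions are disjoint, a correct decision by time $n_0$ has probability at most $e^{bn_0}/M=e^{-k/2}$. So $\Pr(\mathcal C)\ge1-\epsilon-e^{-k/2}$.

If $y$ is decoded as $m$ with log-odds at most $a$, then $W(y|x_m)\le e^a\sum_{m'\ne m}W(y|x_{m'})$. Summing over the stopped sequences longer than $n_0$ gives $\Pr(\mathcal C,\ell_\tau\le a)\le e^ap_0$. Hence
$$\mathbb E[(A-\ell_\tau)^+1_{\mathcal C}]\le\int_{-\infty}^A\min\{1,e^ap_0\}\,da\le1+\ln^+(p_0e^A).$$

By (4) and $A\le k$, the following holds at every outcome:
$$S_\tau\ge1_{\mathcal C}\big(k+A-(A-\ell_\tau)^+\big)+1_{\mathcal E}\frac{Ck}{4b}-\Phi+\inf_{n\ge0}S_n-2k1_{\mathcal B}.$$
Optional stopping gives $\mathbb ES_\tau=C\bar\tau$, and Hoeffding's inequality gives $\mathbb E\inf_nS_n\ge-O(1)$. Therefore
$$C\bar\tau\ge(1-\epsilon)(k+A)+\frac{C}{4b}p_0k-\ln^+(p_0e^A)-O(1+A^2/k).$$
If $A=\ln(1/\epsilon)$, the logarithm vanishes. Otherwise it equals $\ln^+(p_0k)\le\frac C{4b}p_0k+O(1)$. □

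**Corollary 4.** *Suppose $\bar C<C$.*

*(a) For every $2\le L\le\infty$, as $R\uparrow C$,*
$$E^*(R,L)=C-R+\Theta\big((C-R)^2\big).$$

*(b) Fix $\epsilon\in(0,1)$. The largest size $M^*$ of a stop-feedback code with $\bar\tau\le n$ and $P_e\le\epsilon$ satisfies*
$$\ln M^*=\frac{nC}{1-\epsilon}-\ln n+O(1).$$

*Proof:* (a) Let $\Delta=C-R$. If $E^*(R,\infty)>E>0$, then Theorem 3 with $\epsilon=e^{-E\bar\tau}$ gives $\Delta\ge E-\kappa E^2/R$. For small $\Delta$ this fails at $E=\Delta+2\kappa\Delta^2/C$, which proves the upper bound.

For the lower bound, let $P$ achieve capacity. Then $I_s(P)$ is smooth in $s$, with value $C$ and derivative zero at $s=1$. So $I_s(P)\ge C-c(1-s)^2$ on $[1/2,1]$ for some $c>0$. Taking $1-s=\Delta/(2c)$ gives $E_F(R,P)\ge\Delta+\Delta^2/(4c)-O(\Delta^3)$. The other term in (1), with $L=2$, is at least $2E_r(C/2,P)>0$.

(b) Theorem 2 of [9] gives $\ln M^*\ge nC/(1-\epsilon)-\ln n+O(1)$ using stop feedback. Theorem 3 gives $\ln M^*+\ln\ln M^*\le nC/(1-\epsilon)+O(1)$. □

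### 3.3 All Rates

For an input distribution $\pi$, let $\mathbb E_\pi$ denote expectation under the single-letter law
$$\pi(x)W(y|x)K(z|x,y)\,\frac{\pi(x')V(z|x')}{\sum_{\bar x}\pi(\bar x)V(z|\bar x)}.\tag{7}$$

**Theorem 5.** *Let $W$ be positive and $0<R<C$. For any $K$ such that $V$ has capacity less than $R$, any positive $Q$, and $\lambda\in\{0,1\}$,*
$$E^*(R,\infty)\le\sup_\pi\mathbb E_\pi\psi_\lambda(X,Y,X')-\lambda R.$$

*Proof:* Call the supremum $\Psi$. Take a sequence of codes with positive exponent, fix a small $\eta>0$, and let $n=\lfloor(1+\eta)\bar\tau\rfloor$. By Markov's inequality, a correct decision is made by time $n$ with probability at least $\eta/2$, for all large $\bar\tau$.

Fix a value of the shared randomness for which this probability is at least $\eta/4$ and the error probability is at most $8P_e/\eta$. Keep the messages whose own probability of a correct decision by time $n$ is at least $\eta/8$. They form a fraction at least $\eta/8$ of all messages, and from now on $J$ is uniform on them.

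Let $D_m$ consist of the words within Hamming distance $n^{2/3}$ of a word that leads to decision $m$ by time $n$. The blowing-up lemma [17] says that this enlargement takes sets of product probability bounded away from zero to sets of probability tending to one. So $\Pr(Y^n\in D_J)\to1$. As $W$ is positive, the enlargement multiplies probabilities under any codeword by at most $e^{o(n)}$. Thus
$$\mathbb E[1\{Y^n\in D_J\}e^{-\ell_n}]\le e^{o(n)}P_e.\tag{8}$$

For small $\eta$, the strong converse for $V$ gives $\Pr(J'=J)\to0$. By (3), $F_n\ge1/n$ with probability tending to one.

Condition on all $Z_j$ with $j\le n$ and $j\ne i$. Then $(X_i,Y_i,Z_i,X'_i)$ has the law (7), with $\pi$ the conditional law of $X_i$. Hence $\sum_i\psi_\lambda(X_i,Y_i,X'_i)$ has mean at most $n\Psi$. Its terms are bounded, so it is at most $n(\Psi+\eta)$ with probability bounded away from zero.

Lemma 2 and (8) now give $-\ln P_e\le n(\Psi+\eta)-\lambda\ln M+o(n)$. Divide by $\bar\tau$ and let $\eta\to0$. □

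## 4 Two-Level Incremental Redundancy

We now improve (1) by using a superposition code in the first round. Fix a finite-alphabet law $P(u,x)$ with input marginal $P_X$, and let $Y$ be the output for input $X$. Split the rate as $R=R_1+R_2$ with $R_1,R_2\geq0$. Put
$$W_s(y|u)=\sum_xP(x|u)W(y|x)^s,\qquad E_0(\rho|U)=-\ln\sum_{u,y}P(u)W_{1/(1+\rho)}(y|u)^{1+\rho},$$
and define
$$\begin{aligned}
T_1&=\sup_{0<s,r\le1}\frac1{sr}\Big(\mathbb E\ln\frac{W(Y|X)^{sr}}{\sum_uP(u)W_s(Y|u)^r}-R_1-rR_2\Big),\\
T_2&=\sup_{0<s\le1}\frac1s\Big(\mathbb E\ln\frac{W(Y|X)^s}{W_s(Y|U)}-R_2\Big),\\
T_3&=\max_{0\le\rho\le1}\{LE_0(\rho,P_X)-\rho R\},\\
T_4&=\max_{0\le\rho\le1}\{E_0(\rho|U)+(L-1)E_0(\rho,P_X)-\rho R_2\}.
\end{aligned}$$
A constant $U$ with $R_1=0$ recovers (1).

**Theorem 6.** *For $2\le L<\infty$, $E^*(R,L)\ge\min\{T_1,T_2,T_3,T_4\}$. If $T_1=T_2=\infty$, then rate $R$ is achievable by block codes with no undetected errors and vanishing erasure probability.*

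*Proof:* For the first round, draw $M_1=\lceil e^{NR_1}\rceil$ cloud centers i.i.d. from $P(u)$. Around each center, draw $M_2=\lceil e^{NR_2}\rceil$ codewords from $P(x|u)$. All later symbols are i.i.d. from $P_X$.

Fix $0<T<\min\{T_1,T_2\}$; if there is no such $T$, the claim is trivial. Following Forney, stop after round one if some message has log-odds at least $NT$. For any codebook, this causes an error with probability at most $e^{-NT}$. Otherwise wait until round $L$ and decode by maximum likelihood.

Write $e^{-\ell_N}=\Sigma_1+\Sigma_2$, where $\Sigma_1$ collects the other clouds and $\Sigma_2$ the rest of the transmitted cloud. Condition on the transmitted center, codeword and output. Subadditivity and concavity of powers at most one give
$$\mathbb E\,\Sigma_1^{sr}\le M_1M_2^r\prod_{i\le N}\frac{\sum_uP(u)W_s(Y_i|u)^r}{W(Y_i|X_i)^{sr}},\qquad\mathbb E\,\Sigma_2^s\le M_2\prod_{i\le N}\frac{W_s(Y_i|U_i)}{W(Y_i|X_i)^s}.$$
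By the law of large numbers and Markov's inequality, $\ell_N\ge NT$ with probability tending to one.

For the last round, apply Gallager's bound [15, Sec. 5.6] separately to the two kinds of competitor. Those in other clouds are independent of the transmitted word and contribute $e^{-NT_3+O(1)}$. Those in the same cloud are independent of it given the center and contribute $e^{-NT_4+O(1)}$.

Some codebook has both its retransmission probability and its last-round error probability within three times the ensemble averages. Then $\bar\tau/N\to1$, and the first claim follows.

For the second claim, choose $T$ so that $e^{-T}$ is below every positive entry of $W$. A message is then accepted in round one only if all other messages have likelihood zero. □

## 5 Examples

### 5.1 The Binary Symmetric Channel

Let the crossover probability be $p\in(0,1/2)$. Write $R=\ln2-h(\delta)$ with $p<\delta<1/2$, and $\beta(a)=\ln\frac{1-a}a$. Forney's exponent is $E_F(R)=(\delta-p)\beta(p)$ [3].

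**Lemma 7.** *With $\nu=(1-\delta)(2\delta-p)/(1-p)$,*
$$E^*(R,\infty)\le2(1-\delta)E_F(R)-(1-p)\big(h(\nu)-h(\delta)\big).$$

*Proof:* Let $K$ keep every channel error and flip each correct symbol with probability $(\delta-p)/(1-p)$. Then $V$ is a BSC with crossover probability $\delta$. We use Theorem 5 with $\lambda=1$ and $Q$ uniform. Its strict rate condition is met by increasing $\delta$ slightly and passing to the limit.

If $Y\ne X$, then $G$ equals $2\delta$ or $2(1-\delta)$ according as $X'=X$ or not. If $Y=X$, the corresponding values are $2(1-\nu)$ and $2\nu$. Note that $\delta\le\nu\le1/2$.

Let $\omega=\Pr(X'\ne X)$. Given $Z$, the symbols $X$ and $X'$ are i.i.d., so $\omega\le2\delta(1-\delta)$ by Jensen's inequality. By symmetry $\Pr(X'\ne X,Z\ne X)=\omega/2$, and hence $\Pr(X'\ne X,Y\ne X)=\omega p/(2\delta)$. Thus $\mathbb E_\pi\psi_1$ is affine in $\omega$, with slope
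$$\Big(1-\frac p{2\delta}\Big)\big(\beta(p)-\beta(\nu)\big)-\frac p{2\delta}\big(\beta(p)-\beta(\delta)\big)\ge0.$$
At $\omega=2\delta(1-\delta)$ its value is $2(1-\delta)E_F(R)+\ln2-ph(\delta)-(1-p)h(\nu)$. Subtracting $R$ gives the claim. □

The table compares the bounds, in nats, for $p=0.15$. For this channel $E_F$ is achievable with $L=4$ [5].

| $\delta$ | $R$ | $E_F(R)$ | Lemma 7 | Burnashev |
|---|---|---|---|---|
| 0.40 | 0.020 | 0.434 | 0.506 | 1.124 |
| 0.30 | 0.082 | 0.260 | 0.323 | 0.845 |
| 0.20 | 0.193 | 0.087 | 0.100 | 0.349 |
| 0.16 | 0.253 | 0.0173 | 0.0181 | 0.0762 |

Proving $E^*(R,\infty)=E_F(R)$ for all BSCs would show that the binary Gilbert–Varshamov bound is asymptotically tight. Indeed, take codes of rate $R$ and relative distance $d$. With high probability they have $\ell_N/N\ge(d-2p)\beta(p)-R-o(1)$, so Forney's repetition scheme gives $E^*(R,\infty)\ge(d-2p)\beta(p)-R$. Equality with $E_F$ as $p\to0$ would force $d\le\delta$.

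### 5.2 The Very Noisy Channel

Let $W(y|x)=Q(y)(1+\gamma a_x(y))$, where the functions $a_x$ have mean zero under $Q$ and are not all equal. Put $\varphi(\xi)=\frac12-\xi$ for $\xi\le\frac14$, and $\varphi(\xi)=(1-\sqrt\xi)^2$ for $\frac14\le\xi\le1$.

**Lemma 8.** *For $0<\xi<1$ and $2\le L<\infty$,*
$$\lim_{\gamma\to0}\frac{E^*(\xi C,L)}C=\min\{2-2\sqrt\xi,\ L\varphi(\xi/L)\}.$$

*Proof:* Let $\sigma^2(\pi)$ be the variance of $a_X$ in $L^2(Q)$ for $X\sim\pi$. Then $C=\frac12\gamma^2\max_\pi\sigma^2(\pi)+O(\gamma^3)$. Let $P$ attain this maximum. Both $E_r(\xi C,P)/C$ and $E_B(\xi C)/C$ tend to $\varphi(\xi)$ [15, Ch. 5], [18]. Also $I_s(P)=(2s-s^2)C+O(\gamma^3)$, so (1) with $s=\sqrt\xi$ gives the lower bound.

By (2), it remains to bound $E^*(\xi C,\infty)$. Fix $0<\theta<\sqrt\xi$ and take $V(z|x)=Q(z)(1+\theta\gamma a_x(z))$, whose capacity is $\theta^2C+O(\gamma^3)$. Let $K$ be a maximal coupling of $W(\cdot|x)$ and $V(\cdot|x)$, so that $Z\ne Y$ with probability $O(\gamma)$.

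Put $\Lambda(y)=\ln[W(y|X)/W(y|X')]=O(\gamma)$. Since $X$ and $X'$ are exchangeable given $Z$, we have $\mathbb E_\pi\Lambda(Z)=0$. The law (7) is within a factor $1+O(\gamma)$ of the law in which $X'\sim\pi$ is independent of the other variables. As $\mathbb E_\pi|\Lambda(Y)-\Lambda(Z)|=O(\gamma^2)$, we get, uniformly in $\pi$,
$$\begin{aligned}
\mathbb E_\pi\psi_0&=\mathbb E_\pi[\Lambda(Y)-\Lambda(Z)]\\
&=(1-\theta)\gamma^2\sum_{x,x'}\pi(x)\pi(x')\langle a_x,a_x-a_{x'}\rangle_Q+O(\gamma^3).
\end{aligned}$$
The sum equals $\sigma^2(\pi)$, so this is at most $2(1-\theta)C+O(\gamma^3)$. Apply Theorem 5 with $\lambda=0$, then let $\gamma\to0$ and $\theta\uparrow\sqrt\xi$. □

Thus (1) is optimal for very noisy channels at every rate and deadline. Since $L\varphi(0)=L/2$, the four rounds shown to suffice in [5] are also necessary at low rates.

### 5.3 A Quaternary Additive Channel

Let $Y=X+\zeta$ on $\mathbb F_2^2$, where the noise $\zeta$ has the law
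$$w(00)=w(01)=\tfrac3{10},\qquad w(10)=\tfrac25(1-q),\qquad w(11)=\tfrac25q,\qquad0\le q\le0.08.$$
In this range $h(q)<\ln\frac43$. The capacity is $C=\ln2-h(\frac25)+\frac25(\ln2-h(q))$. The Fourier coefficients of $w$ are nonzero, so $W$ is invertible and only the uniform input achieves capacity.

Put $v_0=\frac25q(1-q)\beta(q)^2$, with $v_0=0$ at $q=0$. The variance of $\ln w(\zeta)$ is
$$v=v_0+\tfrac6{25}\big(\ln\tfrac43-h(q)\big)^2>v_0.$$

**Theorem 9.** *Let $\Delta=C-R\downarrow0$ and $L\ge2$.*

*(a) $E_F(R)\le E_{TG}(R)\le\Delta+\Delta^2/(2v)+o(\Delta^2)$.*

*(b) If $q>0$, then $E^*(R,L)\ge\Delta+\Delta^2/(2v_0)-O(\Delta^3)$.*

*(c) If $q=0$, then $E^*(R,L)$ stays bounded away from zero, and the zero-undetected-error capacity equals $C$.*

*Proof:* (a) Only inputs with $I(P,W)>R$ matter in $E_{TG}$, and these tend uniformly to the uniform input. Take
$$\mu(x,y)=P(x)W(y|x)-\tfrac\theta4\,w(y-x)\big(\ln w(y-x)+H(w)\big).$$
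This has the required marginals, and the objective equals $\theta v$. Moreover,
$$I(\mu)=I(P,W)-\theta v+D(\mu\|P\times W)\le C-\theta v+\tfrac12\theta^2v\,(1+o(1)).$$
So $I(\mu)\le R$ for some $\theta$ with $\theta v=\Delta+\Delta^2/(2v)+o(\Delta^2)$.

(b) In Theorem 6, let $X$ be uniform, let $U$ be its first bit, and take $R_1=\ln2-h(\frac25)$. The functions of $\rho$ in $T_3$ and $T_4$ vanish at zero with slope at least $C$ for $R\le C$. Hence $T_3$ and $T_4$ stay bounded away from zero.

Here $W_s(y|u)=\frac12w_s(y_1+u)$, where
$$w_s(0)=2\big(\tfrac3{10}\big)^s,\qquad w_s(1)=\big(\tfrac25\big)^s\big(q^s+(1-q)^s\big).$$
Let $I_s^q$ denote $I_s$ for a BSC with crossover probability $q$ and uniform input. The objective in $T_2$ is then
$$\frac{\frac25I^q_s-R_2}s=\frac{\Delta-\frac12v_0(1-s)^2+O((1-s)^3)}s.\tag{9}$$

Next, with $H_s$ the binary Rényi entropy,
$$\frac{w_s(0)}{w_s(1)}=\frac32\exp\Big\{(1-s)\Big(\ln\frac43-H_s(q)\Big)\Big\}.$$
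This ratio is at least $\frac32$ for $s\le1$ near 1. We can therefore choose $r\in(0,1]$ with $(w_s(0)/w_s(1))^r=\frac32$, which makes $w_s^r$ proportional to the law $P_1=(\frac35,\frac25)$ of the first noise bit $\zeta_1$. Then
$$\sum_uP(u)W_s(Y|u)^r=\frac{W_s(Y|U)^r}{2P_1(\zeta_1)}.$$
Since $\mathbb E\ln(2P_1(\zeta_1))=R_1$, the objective in $T_1$ also equals (9). Taking $1-s=\Delta/v_0$ proves (b).

(c) For $q=0$ we have $H_s(q)=0$, so the same choice of $r$ works for every $s\in(0,1]$. Also $I_s^q=\ln2$, so both objectives equal $\Delta/s$. Hence $T_1=T_2=\infty$, and Theorem 6 applies. □

For $q>0$, the exponents of [3], [4] and [5] are therefore strictly suboptimal at all rates close to capacity. The ratio $v/v_0$ of the second-order coefficients is unbounded as $q\to0$.

Part (c) has a further consequence. Csiszár and Narayan [19] proved that the zero-undetected-error capacity equals $C$ if $W(y|x)=f_1(x)f_2(y)$ wherever $W(y|x)>0$. They conjectured that such a factorization on some capacity-achieving set of inputs is necessary; see also [16, Sec. II]. For $q=0$ our channel is
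$$W=\frac1{10}\begin{pmatrix}3&3&4&0\\3&3&0&4\\4&0&3&3\\0&4&3&3\end{pmatrix}.$$
Capacity requires all four inputs. A factorization would give $W_{11}W_{33}=W_{13}W_{31}$, that is, $9=16$. The conjecture is thus false.

## 6 Conclusions

For positive channels, ACK/NACK feedback has optimal exponent $C-R$ to first order at capacity, and two rounds attain it. The same converse gives the stop-feedback message size at a fixed error probability up to a constant. For very noisy channels, the incremental redundancy bound of [5] is optimal at all rates and deadlines. In general it is not optimal, even for symmetric channels near capacity.

We have not determined the coefficient of $(C-R)^2$, the behavior of all channels with $\bar C=C$, or the exact exponent of the BSC at intermediate rates.
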